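\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gad}{\overline{G}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
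\newcommand{\Form}{\mathbf{Form}}
\newcommand{\PsReg}{\mathbf{PsReg}}
\newcommand{\Cam}{\mathbf{Cam}}
\newcommand{\defi}[1]{\textit{\textsf{#1}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\id}{id}

\title{Gauss composition and pseudoregular modules for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
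Voight and Wu identify binary quadratic modules with pseudoregular modules over quadratic algebras. We prove that this is the rank one case of an equivalence of stacks over $\Z$ that holds for every split reductive group, every stable lattice in its adjoint representation, and every inner cyclic grading. No prime is inverted and no element is excluded. We deduce a composition law for coprimitive pairs. For the symplectic group, this gives an explicit Gauss composition for quadratic forms in any even number of variables over any commutative ring.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Over any scheme, a binary quadratic module is the same thing as a quadratic algebra together with a pseudoregular module. This is the main theorem of Voight and Wu \cite[Theorem 1.3.1]{VW}, which builds on Kneser \cite{Kneser} and Wood \cite{Wood}. It has no hypotheses: $2$ may be a zerodivisor, and the form may be degenerate, imprimitive, or zero.

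Binary quadratic forms make up the adjoint representation of $\PGL_2$. For a general reductive group, the counterpart of Gauss composition is the theory of regular centralizers of Kostant, Donagi--Gaitsgory, and Ng\^o. That theory parametrizes only the regular elements, which correspond to primitive forms, and its published versions exclude small primes (see Appendix~\ref{sec:related}). We extend the theorem of Voight and Wu to all split reductive groups with neither restriction. The dictionary is as follows.
\[
\begin{array}{c|c}
\text{binary quadratic forms} & \text{general case} \\ \hline\hline
\text{quadratic algebra } A & \text{cameral algebra } \scrA \\
\text{norm form of } A & \text{principal form } s_\scrA \\
A^\times & \text{flat commutative group scheme } J_\scrA \\
\text{invertible module} & J_\scrA\text{-torsor} \\
\text{pseudoregular module} & \text{multiplicative map on } J_\scrA\text{-invariant tensors}
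\end{array}
\]

\subsection{Setup}

Let $G$ be a split reductive group scheme over $\Z$, with adjoint group $\Gad$ and Weyl group $W$. Torsors and stacks are taken in the fppf topology. Representations are on free $\Z$-modules of finite rank, and $E(P)$ is the vector bundle obtained by twisting a representation $E$ by a torsor $P$.

An \defi{adjoint lattice} is a representation $V$ of $G$ such that $V_\Q$ is the sum of $\Lie \Gad_\Q$ and a trivial representation. A \defi{$V$-form} on a scheme $X$ consists of a $G$-torsor $P$, a line bundle $\scrL$, and a section of $V(P)\otimes\scrL$. These are the objects of the stack
\[ \Form_V=[V/(G\times\Gm)]. \]
The Lie algebra of $G$ and its dual are adjoint lattices. For $G=\GSp_{2n}$, so is the lattice of quadratic forms in $2n$ variables, twisted by the multiplier. In this case a $V$-form is a quadratic module of rank $2n$ with a symplectic pairing valued in a line bundle. For $n=1$ the pairing is just $\wedge$, and $\Form_V$ is the stack of binary quadratic modules under similarities.

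A \defi{cameral algebra} is a commutative algebra $\scrA$, locally free of rank $|W|$, with divided difference operators twisted by a line bundle $\scrL$ (Definition~\ref{def:cameral}). For binary forms it is just a quadratic algebra. In section~\ref{sec:cameral} we attach to $\scrA$ a $\Gad$-torsor $P_\scrA$, a section $s_\scrA$ of $V(P_\scrA)\otimes\scrL$ called the \defi{principal form}, and a flat commutative subgroup $J_\scrA$ of the twist of $G$ by $P_\scrA$ which fixes $s_\scrA$.

\begin{definition}\label{def:psreg}
A \defi{pseudoregular module} over $\scrA$ is a $G$-torsor $P$ together with $\scrO_X$-linear maps
\[ \theta_E\colon E(P_\scrA)^{J_\scrA}\to E(P), \]
one for each representation $E$ of $\Gad$, which are natural in $E$ and satisfy $\theta_\Z=\id$ and $\theta_{E\otimes E'}(v\otimes v')=\theta_E(v)\otimes\theta_{E'}(v')$. Its \defi{norm} is the $V$-form $(P,\scrL,\theta_V(s_\scrA))$.
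\end{definition}

We will see that $\theta$ commutes with all equivariant polynomial maps. In particular it sends $J_\scrA$-invariant endomorphisms to endomorphisms with the same characteristic polynomial. For $G=\GL_n$ acting on matrices modulo scalars, Definition~\ref{def:psreg} is equivalent to the definition of Voight and Wu (Proposition~\ref{prop:gln}).

\subsection{Forms and pseudoregular modules}

Our main result is the following.

\begin{thm}\label{thm:main}
For every split reductive group $G$ and every adjoint lattice $V$, the pseudoregular modules over cameral algebras form an algebraic stack $\PsReg_V$, and the norm is an equivalence of stacks over $\Z$
\[ \PsReg_V\xrightarrow{\sim}\Form_V. \]
The inverse attaches to the universal element of $V$ the algebra of functions on the Grothendieck alteration $\widetilde V\to V$. Every homogeneous $G$-invariant polynomial takes the same value on a form and on the principal form of its cameral algebra.
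\end{thm}

For $G=\GL_2$ and $V=\M_2(\Z)/\Z$, this is \cite[Theorem 1.3.1]{VW}; see section~\ref{sec:compare}.

\subsection{Orientations and composition}

An \defi{$\scrA$-orientation} of a $V$-form is an isomorphism of its cameral algebra with $\scrA$. A form is \defi{primitive} at a geometric point if its stabilizer in $G$ there has dimension equal to the rank of $G$. Two forms are \defi{coprimitive} if at each point at least one is primitive.

\begin{thm}\label{thm:comp}
Let $\scrA$ be a cameral algebra on $X$, and fix a lift of $P_\scrA$ to a $G$-torsor.
\begin{enumerate}
\item[(a)] Primitive $\scrA$-oriented $V$-forms are equivalent to $J_\scrA$-torsors. In particular their classes form the abelian group $H^1(X,J_\scrA)$.
\item[(b)] This group law extends to a commutative and associative law on classes of all $\scrA$-oriented $V$-forms, defined on coprimitive pairs and compatible with base change. The principal form is its identity.
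\end{enumerate}
\end{thm}

A lift exists whenever $\scrL$ is trivial, and it always exists if $G$ is adjoint, $\GL_n$, or $\GSp_{2n}$.

\subsection{Gradings}

Let $\kappa$ be a homomorphism from $\mu_m$ to the split maximal torus of $\Gad$. It grades $V$ by $\Z/m\Z$. Let $V^\kappa$ be the piece of degree $-1$, and let $G^\kappa\subseteq G$ be the subgroup fixed by $\kappa$. The pairs $(G^\kappa,V^\kappa)$ are integral models of Vinberg's representations \cite{Vinberg} of inner type. Cameral algebras and pseudoregular modules have graded versions, defined in section~\ref{sec:graded}.

\begin{thm}\label{thm:graded}
For all $G$, $V$, and $\kappa$, the norm is an equivalence of stacks over $\Z$ between $\kappa$-graded pseudoregular modules over graded cameral algebras and $[V^\kappa/(G^\kappa\times\Gm)]$.
\end{thm}

The grading by height modulo $m$ gives, for example, Bhargava's cubes plus a line for $(D_4,m=3)$, arrays of size $3\times3\times3$ for $(E_6,m=3)$, and quintuples of alternating $5\times5$ matrices for $(E_8,m=5)$.

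\subsection{Applications to quadratic forms in $2n$ variables}\label{sec:introsp}

Let $R$ be a commutative ring, let $(M,\omega)$ be a symplectic $R$-module of rank $2n$, and let $Q\colon M\to R$ be a quadratic form. Define $\tau_Q\in\End M$ and the \defi{discriminant} of $Q$ by
\[ Q(x+x')-Q(x)-Q(x')=\omega(\tau_Qx,x'),\qquad \disc Q=(-1)^n\det(z-\tau_Q)\in R[z^2]. \]
For a binary form $[a,b,c]$ this is $b^2-4ac-z^2$.

For $F\in R[z]$, write $\bar F(z)=F(-z)$, and let $F^\ev$ be the sum of the terms of even degree. A \defi{Pfaffian datum} is a pair $(p,r)$, with $p\in R[z]$ monic of degree $n$ and $r\in R[z^2]$ of degree less than $2n$ in $z$. An isomorphism $(p,r)\to(p',r')$ is a polynomial $q$ of degree less than $n$ such that
\begin{equation}\label{eq:action}
p'=p+2q,\qquad r'=r+(p\bar q)^\ev+q\bar q.
\end{equation}
This preserves $D=p\bar p-4r$. For $n=1$ it is the usual change of generator in a quadratic ring. A Pfaffian datum determines the ring $A^+=R[z^2]/(D)$ of rank $n$, a ring $A$ of rank $2n$ obtained from $R[z]/(D)$ by adjoining $p/2$, and a multiplicative quadratic map $\Nm\colon A\to A^+$ (section~\ref{sec:rings}).

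\begin{thm}\label{thm:sp}
Let $G=\Sp_{2n}$ and let $V$ be the lattice of quadratic forms.
\begin{enumerate}
\item[(a)] Cameral algebras over $R$ with $\scrL=R$ are equivalent to Pfaffian data. The datum of a form $Q$ has $D=\disc Q$.
\item[(b)] Primitive forms oriented by $(p,r)$ are equivalent to invertible $A$-modules $I$ with a trivialization of the invertible $A^+$-module $\Nm I$. Their classes form an abelian group $\Cl(p,r)$, and there is an exact sequence
\begin{equation}\label{eq:exact}
1\to (A^+)^\times/\Nm A^\times\to\Cl(p,r)\to\Pic A\xrightarrow{\Nm}\Pic A^+.
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:Z}
An even polynomial $D\in\Z[z]$ with leading term $(-1)^nz^{2n}$ is the discriminant of an integral quadratic form in $2n$ variables if and only if $D\equiv p\bar p\pmod 4$ for some monic $p$ of degree $n$. In that case the $\Sp_{2n}(\Z)$-classes of primitive forms of discriminant $D$ form the group $\Cl(p,(p\bar p-D)/4)$.
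\end{cor}

For $n=1$, these are the congruence $b^2-4ac\equiv0,1\pmod4$ and Gauss's group of $\mathrm{SL}_2(\Z)$-classes, and \eqref{eq:exact} is \cite[Proposition 1.5.4]{VW}.

\subsection{Contribution}

The main contribution is an equivalence on the whole stack of forms, imprimitive ones included, in every type and over every base. In characteristic zero, Theorem~\ref{thm:main} is a Tannakian reformulation of theorems of Kostant \cite{Kos63,Kos78}. Over $\Z$, it rests on the fact that a certain ring of $J$-invariants is a polynomial ring whose formation commutes with all base change (Proposition~\ref{prop:Y}).

Second, we allow every adjoint lattice. Quadratic forms require this generality: for $n\ge2$ their lattice is not the Lie algebra of any group isogenous to $\Sp_{2n}$. Third, the equivalence passes to graded pieces, again with no condition on the characteristic.

Several tools are borrowed. The finite locus of the Grothendieck alteration is used as in Bouthier--\v{C}esnavi\v{c}ius \cite{BC}, and the action of $J$ on imprimitive forms follows Ng\^o \cite[\S2.1]{Ngo}. Divided differences as descent data go back to Demazure \cite{Dem}.

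We do not treat nonsplit groups or outer gradings. Outside type $A$, we do not give an explicit finite list of tensors that determines a pseudoregular module. Remark~\ref{rmk:notenough} shows that the module structure on the standard representation is not enough.

\subsection{Contents}

Section~\ref{sec:background} describes the primitive elements. Section~\ref{sec:cameral} classifies cameral algebras and constructs $J$. Section~\ref{sec:psreg} represents framed pseudoregular modules by an affine space. Theorems~\ref{thm:main} and~\ref{thm:graded} are proved in section~\ref{sec:norms}, and Theorem~\ref{thm:comp} in section~\ref{sec:comp}. Section~\ref{sec:app} treats quadratic forms, and Appendix~\ref{sec:related} discusses related work.

\section{Background}\label{sec:background}

Throughout, $k$ is an algebraically closed field of any characteristic.

\subsection{Adjoint lattices}

Fix a split maximal torus $T$ and opposite Borel subgroups $B=TN$ and $B^-=TN^-$. Let $\Delta$ be the set of simple roots and put $d=\dim N$. We identify $N$ with its image in $\Gad$. The center of $G$ acts trivially on $V$, so $\Gad$ acts. We view $V$ as an affine space over $\Z$ and $V_\Q$ as a reductive Lie algebra. Let $\check\rho$ be the cocharacter of $\Gad$ that pairs to $1$ with each simple root. It defines the height grading $V=\bigoplus_iV_i$.

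Choose Chevalley root vectors $e_\beta$ with $[e_\beta,e_{-\beta}]=\beta^\vee$. The $\beta$-weight space of $V$ is $\Z m_\beta e_\beta$ for some $m_\beta\in\Q_{>0}$, and $m_\beta$ depends only on the $W$-orbit of $\beta$. Since $V$ is stable under $[e_\beta,-]$, we have
\[ a_\beta:=\beta/m_\beta\in V_0^\vee,\qquad c_\beta:=m_\beta\beta^\vee\in V_0. \]
The reflection in $\beta$ is $w_\beta h=h-a_\beta(h)c_\beta$. Put
\[ f=\sum_{\alpha\in\Delta}m_\alpha e_{-\alpha},\qquad S=f+V_{\ge0},\qquad
H=\{(u\check\rho(t),t):u\in N,\ t\in\Gm\}\subseteq\Gad\times\Gm. \]
With the second factor acting by scaling, $H$ preserves $S$. The subgroup $\{(\check\rho(t),t)\}$ contracts $S$ to $f$.

We use the following facts in characteristic zero. By Chevalley, $\frakc=\Spec\Q[V]^G$ is $V_{0,\Q}/W$, and all elements of $h+V_{<0}$ have the same image in $\frakc$ as $h$. By Kostant \cite[Theorem 1.2]{Kos78}, the map $S_\Q\to\frakc$ is an $N$-torsor. So $[S/N]_\Q=\frakc$, and $(u,h)\mapsto(u(f+h),h)$ is an isomorphism
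\begin{equation}\label{eq:charzero}
(N\times V_0)_\Q\xrightarrow{\sim}S_\Q\times_\frakc V_{0,\Q},
\end{equation}
being a map of $N$-torsors over $V_{0,\Q}$.

\subsection{Extension and flatness}

\begin{lem}\label{lem:rigid}
Let $\mathcal D$ be an algebraic stack over $\Z$ with finite diagonal such that $\mathcal D_\Q$ is a scheme. Two morphisms to $\mathcal D$ from a normal noetherian $\Z$-flat scheme $Z$ that agree over $\Q$ are uniquely isomorphic.
\end{lem}

\begin{proof}
Their scheme of isomorphisms is finite over $Z$ and has a unique section over $Z_\Q$. This section extends uniquely, by normality.
\end{proof}

\begin{lem}[{\cite[19.9.8]{EGA}}]\label{lem:hartogs}
Let $Z\to\Spec R$ be flat and finitely presented with Cohen--Macaulay fibers. If $Z'\subseteq Z$ is a quasi-compact open whose complement has codimension at least $2$ in each fiber, then $\scrO(Z)=\scrO(Z')$.
\end{lem}

We also use miracle flatness: a morphism of smooth $\Z$-schemes of constant relative dimensions $a$ and $b$ is flat if its nonempty fibers have dimension $a-b$. Its fibers are then local complete intersections.

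\subsection{Primitive elements}

The \defi{Grothendieck alteration} is
\[ \pi\colon\widetilde V=\{(x,gB^-)\in V\times G/B^-: g^{-1}x\in V_{\le0}\}\to V. \]
It is proper and surjective over $\Q$, hence surjective. The scheme $\widetilde V$ is smooth over $\Z$. Let $\eta\colon\widetilde V\to V_0$ send $(x,gB^-)$ to the $V_0$-component of $g^{-1}x$. Its geometric fibers are irreducible of dimension $2d$.

Let $V^\pr\subseteq V$ be the open set where the fibers of $\pi$ are finite. We call its points primitive; Remark~\ref{rmk:regular} shows that this agrees with the introduction.

\begin{lem}\label{lem:slice}
The following statements hold.
\begin{enumerate}
\item[(a)] The map $(u,h)\mapsto(u(f+h),uB^-)$ is an isomorphism $N\times V_0\to\pi^{-1}(S)$. This scheme is finite locally free of degree $|W|$ over $S$. In particular $S\subseteq V^\pr$.
\item[(b)] Let $R$ be a ring, let $x\in V_{\le0}(R)$ have component $h\in V_0(R)$, and let $g\in G(R)$ satisfy $gx\in S(R)$. Then $g=ub$ with $u\in N(R)$, $b\in B^-(R)$, and $bx=f+h$.
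\item[(c)] The stack $[S/N]$ has finite diagonal.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $g\in G(k)$ and $g^{-1}f\in V_{\le0}$. Write $g=u\dot wb$ with $u\in N^-$ and $b\in B^-$. The element $u^{-1}f$ has a nonzero component of weight $-\alpha$ for each $\alpha\in\Delta$. So $w^{-1}\alpha>0$ for all $\alpha\in\Delta$, and $w=1$. Thus the only point of $\widetilde V(k)$ over $f$ is $(f,B^-)$.

Consider the points of $\pi^{-1}(S)$ whose flag lies outside the open cell $NB^-/B^-$. Their image in $S$ is closed, is stable under the contracting action, and misses $f$ in every characteristic. So it is empty. Therefore $\pi^{-1}(S)$ is the scheme of pairs $(s,u)\in S\times N$ with $u^{-1}s\in S\cap V_{\le0}=f+V_0$. It is affine and proper over $S$, hence finite. It is flat by miracle flatness, and has degree $|W|$ by \eqref{eq:charzero}. This proves (a), and (b) follows by applying (a) to the point $(gx,gB^-)$.

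For (c), pull back $N\times S\to S\times S$, $(u,s)\mapsto(us,s)$, along the faithfully flat map $N\times V_0\to S$ in the second factor. After a change of variables it becomes $(u,u',h)\mapsto(u(f+h),u',h)$, which is finite by (a).
\end{proof}

\begin{prop}\label{prop:flat}
The action map $G\times S\to V$ is flat with image $V^\pr$.
\end{prop}

\begin{proof}
The image lies in $V^\pr$ by Lemma~\ref{lem:slice}(a). Conversely, let $x\in V^\pr(k)$ and put
\[ Z=\{gB\in G_k/B_k: g^{-1}x\in V_{\ge-1}\}. \]
This is locally defined by $d-|\Delta|$ equations, so each component has dimension at least $|\Delta|$. The components of $g^{-1}x$ of weights $-\alpha$, for $\alpha\in\Delta$, are sections of $|\Delta|$ line bundles on $Z$. Their common zero set is a copy of $\pi^{-1}(x)$, so it is finite and nonempty. Let $Z'$ be a component of $Z$ that meets it. If one section vanished identically on $Z'$, the others would cut out a set of positive dimension, by Krull's theorem. Hence all are nonzero at some point $gB$ of $Z'$. Multiplying $g$ by an element of $T(k)$, we get $g^{-1}x\in S$.

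Now fix $h\in V_0(k)$. The primitive elements of $h+V_{<0}$ form an open set containing $f+h$. By the previous paragraph and Lemma~\ref{lem:slice}(b), they form a single $B^-$-orbit. So $\Stab_{B^-}(f+h)$ has dimension $\dim T$. By the same lemma, the fiber of the action map over $f+h$ is isomorphic to $N\times\Stab_{B^-}(f+h)$. Its dimension is
\[ d+\dim T=\dim G_k+\dim S_k-\dim V_k. \]
Every element of $S(k)$ is conjugate to some $f+h$, so miracle flatness applies.
\end{proof}

\begin{lem}\label{lem:codim}
The set $\pi^{-1}(V\smallsetminus V^\pr)$ meets each geometric fiber of $\eta$ in dimension at most $2d-1$. The complement of $V^\pr$ has codimension at least $3$ in the scheme $V$.
\end{lem}

\begin{proof}
The irreducible variety $\eta^{-1}(h)$ contains the point $(f+h,B^-)$, which gives the first claim. The fibers of $\pi$ outside $V^\pr$ have positive dimension, so $V_k\smallsetminus V_k^\pr$ has codimension at least $2$ in $V_k$. This handles the components of $V\smallsetminus V^\pr$ that lie over a prime number.

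In characteristic zero, if $h$ lies on no root hyperplane, then $h+V_{<0}$ consists of regular semisimple elements, and these are primitive. So there the codimension is at least $3$.
\end{proof}

\section{Cameral algebras}\label{sec:cameral}

\subsection{Definition}

\begin{definition}\label{def:cameral}
A \defi{cameral algebra} on $X$ consists of a line bundle $\scrL$, a commutative $\scrO_X$-algebra $\scrA$ that is locally free of rank $|W|$, a section $h$ of $V_0\otimes\scrA\otimes\scrL$, and $\scrO_X$-linear maps $\partial_\alpha\colon\scrA\to\scrA\otimes\scrL^{-1}$ for $\alpha\in\Delta$. Wherever $\scrL$ is trivialized, we require the following.
\begin{enumerate}
\item[(i)] The $\partial_\alpha$ have square zero and satisfy the braid relations of $W$. So a reduced word for $w\in W$ gives an operator $\partial_w$ that depends only on $w$.
\item[(ii)] We have $\partial_\alpha1=0$, $\partial_\alpha h=c_\alpha$, and
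\[ \partial_\alpha(\phi\psi)=\partial_\alpha(\phi)\psi+\phi\,\partial_\alpha(\psi)-a_\alpha(h)\,\partial_\alpha(\phi)\,\partial_\alpha(\psi). \]
\item[(iii)] Locally, $1$ is in the image of $\partial_{w_0}$, where $w_0$ is the longest element of $W$.
\end{enumerate}
We write $\Cam_V$ for the stack of cameral algebras.
\end{definition}

\begin{example}\label{exm:quadratic}
For $G=\GL_2$ and $V=\M_2(\Z)/\Z$, we have $V_0=\Z$, $a_\alpha=1$, and $c_\alpha=2$. Locally choose $\gamma$ with $\partial\gamma=1$. Then $1,\gamma$ is a basis, say with $\gamma^2=t\gamma-n$. Applying (ii) to $\gamma^2$ gives $h=2\gamma-t$, and conversely this $h$ satisfies (ii). So a cameral algebra is a quadratic algebra with an isomorphism $\scrA/\scrO_X\cong\scrL^{-1}$, and $\Cam_V$ is the stack of quadratic algebras.
\end{example}

\begin{lem}\label{lem:augmented}
Let $A$ and $A'$ be cameral algebras over a ring $R$ with $\scrL=R$. Let $\epsilon\colon A\to R$ and $\epsilon'\colon A'\to R$ be algebra maps with $\epsilon(h)=\epsilon'(h')$. Then there is a unique isomorphism $A\to A'$, equal to the identity on $\scrL$, that carries $\epsilon$ to $\epsilon'$.
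\end{lem}

\begin{proof}
Choose $\phi$ with $\partial_{w_0}\phi=1$. By (i), if $\ell(w)\ge\ell(v)$, then $\partial_w\partial_{v^{-1}w_0}\phi$ is $1$ for $w=v$ and $0$ otherwise. So the matrix $(\epsilon\partial_w\partial_{v^{-1}w_0}\phi)_{w,v}$ is unitriangular, and the $|W|$ functionals $\epsilon\partial_w$ form a basis of $A^\vee$.

An isomorphism as in the statement must preserve these coordinates. So it suffices to show that, in these coordinates, the structure of $A$ depends only on $\epsilon(h)$. For the operators $\partial_\alpha$ this follows from (i), and for the elements $1$ and $h$ it follows from (ii). By (i), (ii), and induction on $\ell(w)$, there are polynomials $F^w_{v,v'}\in\Z[V_0]$, independent of $A$, such that
\[ \partial_w(\psi\psi')=\sum_{v,v'}F^w_{v,v'}(h)\,\partial_v(\psi)\,\partial_{v'}(\psi'). \]
Applying $\epsilon$ gives the multiplication table.
\end{proof}

\subsection{The universal framed cameral algebra}

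Let $\scrU=\Z[N\times V_0]$, viewed as a $\Z[S]$-algebra by Lemma~\ref{lem:slice}(a), and let $h\in V_0\otimes\scrU$ be the second projection. By \eqref{eq:charzero}, the group $W$ acts on $\scrU_\Q$. So do the operators $\partial_\alpha=a_\alpha(h)^{-1}(1-w_\alpha)$.

\begin{lem}
The operators $\partial_\alpha$ preserve $\scrU$ and make it a cameral algebra over $\Z[S]$.
\end{lem}

\begin{proof}
For $\alpha\in\Delta$ we compute
\[ \exp(te_\alpha)(f+h)=f+h+tc_\alpha-t(t+a_\alpha(h))m_\alpha e_\alpha. \]
For $t=-a_\alpha(h)$ this is $f+w_\alpha h$. Hence
\[ w_\alpha(u,h)=(u\exp(a_\alpha(h)e_\alpha),\,w_\alpha h). \]
This map is defined over $\Z$ and is the identity on the subscheme $a_\alpha(h)=0$. So $\partial_\alpha$ preserves $\scrU$, and (ii) is immediate.

Up to the scalars $m_\alpha$, the $\partial_\alpha$ are the usual divided differences. The product of these scalars along a reduced word is the product of the $m_\beta$ over its inversions. So \cite[\S4]{Dem} gives (i), together with the formula
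\[ \partial_{w_0}\phi=\sum_{w\in W}w(\phi/\delta)=\Tr(\phi/\delta),\qquad \delta=\prod_{\beta>0}a_\beta(h). \]

The differential of $N\times V_0\to S$ at $(1,h)$ is the identity on $V_0$, and it sends $e_\beta$ to $-a_\beta(h)m_\beta e_\beta$ plus terms of lower height. By $N$-equivariance, the Jacobian determinant of this map of affine spaces is $\pm\delta$ everywhere. Now apply a theorem of Tate \cite[Appendix]{MR}: if $C=R[z_1,\dots,z_j]/(F_1,\dots,F_j)$ is finite locally free over $R$, then the $C$-module $\Hom_R(C,R)$ has a generator $\lambda$ with $\Tr(\phi)=\lambda(\phi\det(\partial F_i/\partial z_l))$. Here it gives $\partial_{w_0}=\pm\lambda$. A generator is nonzero on every fiber, hence surjective, and (iii) follows.
\end{proof}

The group $H$ acts on $\pi^{-1}(S)$. This action commutes with $W$ and scales $h$ through $H\to\Gm$. So $\scrU$ descends to a cameral algebra on $[S/H]$.

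\begin{prop}\label{prop:cam}
The resulting morphism $[S/H]\to\Cam_V$ is an equivalence.
\end{prop}

\begin{proof}
Both stacks lie over $B\Gm$, so we may trivialize $\scrL$ and replace $H$ by $N$. A \defi{frame} of a cameral algebra $A$ is a point $s\in S$ with an isomorphism $\iota\colon\scrU_s\to A$. We must show that the sheaf $\Fr(A)$ of frames is an $N$-torsor.

After the faithfully flat base change $R\to A$, there is an algebra map $\epsilon\colon A\to R$. A frame gives a point $\epsilon\iota=(u,\epsilon(h))$ of $N\times V_0$, and so an equivariant map $\Fr(A)\to N$. Given $u$, we must take $s=u(f+\epsilon(h))$, and Lemma~\ref{lem:augmented} then provides exactly one $\iota$. So $\Fr(A)\cong N$.
\end{proof}

The inclusions $S\subseteq V$ and $H\subseteq\Gad\times\Gm$ now define $P_\scrA$ and $s_\scrA$. The torsor $P_\scrA$ lifts to $G$ if $\scrL$ is trivial, because $N\subseteq G$. It also lifts if $\check\rho$ does, as it does for $\GL_n$ and $\GSp_{2n}$.

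\subsection{The unit group}

Let $J\subseteq G\times S$ be the schematic closure of $\{(g,s):gs=s\}_\Q$. In small characteristic it may be smaller than the stabilizer of $s$. Put
\[ \Gamma=\{(g,s)\in G\times S: gs\in S\}. \]

\begin{prop}\label{prop:J}
The scheme $J$ is a flat commutative group scheme over $S$. It contains the center of $G$ and is stable under $H$. The map $N\times J\to\Gamma$, $(u,(j,s))\mapsto(uj,s)$, is an isomorphism.
\end{prop}

\begin{proof}
The projection $\Gamma\to S$ is a base change of the action map, so it is flat by Proposition~\ref{prop:flat}. By Kostant's theorem, there is a unique morphism $\nu\colon\Gamma_\Q\to N_\Q$ with $gs=\nu(g,s)s$.

We claim that $\nu$ is defined over $\Z$. Let $\Gamma'=\Gamma\times_S(N\times V_0)$. It is faithfully flat over $\Gamma$, so $\scrO(\Gamma)=\scrO(\Gamma)_\Q\cap\scrO(\Gamma')$. On $\Gamma'$ we have $s=u(f+h)$ and $gu(f+h)\in S$. By Lemma~\ref{lem:slice}(b), $gu=u'b$ with $u'\in N(\Gamma')$ and $b(f+h)=f+h$. So the pullback of $\nu$ is $u'u^{-1}$, which is integral. This proves the claim.

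The identities
\[ gs=\nu(g,s)s,\qquad \nu(u,s)=u,\qquad \nu(g'g,s)=\nu(g',gs)\nu(g,s) \]
hold over $\Q$, and hence over $\Z$ by flatness. They show that $\nu^{-1}(1)$ is a subgroup scheme and that $N\times\nu^{-1}(1)\cong\Gamma$. So $\nu^{-1}(1)$ is flat over $S$, and therefore equals $J$. Its generic fiber is the centralizer of a regular semisimple element, which is a torus. By flatness, $J$ is commutative. The remaining claims hold over $\Q$ and pass to the closure.
\end{proof}

By Proposition~\ref{prop:cam}, $J$ descends to a group scheme $J_\scrA$ for every cameral algebra $\scrA$.

\section{Pseudoregularity}\label{sec:psreg}

\subsection{The ring of invariants}

Let $J$ act on $G\times S$ by right translation, and put
\[ Y^\pr=(G\times S)/J,\qquad Y=\Spec\Z[G\times S]^J. \]
Since $J$ contains the center, $\Gad\times H$ acts on both. The element $(g',(b,t))$ sends $(g,s)$ to $(g'gb^{-1},t\,bs)$. Let $\sigma\colon Y\to S$ be the projection, and let $\varpi\colon Y\to V$ be induced by $(g,s)\mapsto gs$.

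\begin{prop}\label{prop:Y}
The following statements hold.
\begin{enumerate}
\item[(a)] The map $\varpi$ is a trivial torsor under $N\subseteq H$, and $\varpi^{-1}(V^\pr)=Y^\pr$. In particular $Y$ is an affine space over $\Z$.
\item[(b)] For every ring $R$ and every $s\in S(R)$, the fiber $Y_s$ of $\sigma$ is $\Spec R[G]^{J_s}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:flat}, $Y^\pr\to V^\pr$ is a surjection of fppf sheaves. If $gs=g's'$, then Proposition~\ref{prop:J} gives a unique factorization $g'^{-1}g=uj$ with $u\in N$ and $j\in J_s$. This says that exactly one $u$ carries the class of $(g,s)$ to that of $(g',s')$. So $Y^\pr\to V^\pr$ is an $N$-torsor.

The scheme $V$ is regular and affine. By Lemma~\ref{lem:codim} and the vanishing of local cohomology below the depth,
\[ H^0(V^\pr,\scrO)=\Z[V],\qquad H^1(V^\pr,\scrO)=0. \]
The group $N$ is an iterated extension of additive groups, so the torsor is trivial. Taking global functions on $Y^\pr\cong V^\pr\times N$ gives (a).

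By (a), $\sigma$ induces a morphism $\chi\colon V=[Y/N]\to[S/N]$. Over $\Q$ it is the quotient map to $\frakc$. Lemmas~\ref{lem:rigid} and~\ref{lem:slice}(c) therefore give an isomorphism
\begin{equation}\label{eq:square}
\chi\circ\pi\cong f+\eta
\end{equation}
of morphisms $\widetilde V\to[S/N]$.

Let $s\in S(k)$. The set $\Sigma$ of $h\in V_0(k)$ with $f+h\in N(k)s$ is finite by Lemma~\ref{lem:slice}(a). By \eqref{eq:square}, we have $\pi^{-1}(\varpi(Y_s))\subseteq\eta^{-1}(\Sigma)$. The right side has dimension $2d$, and its part over $V\smallsetminus V^\pr$ has dimension at most $2d-1$ by Lemma~\ref{lem:codim}. The map $\pi$ is surjective, with fibers of positive dimension outside $V^\pr$. The map $Y_s\to V_k$ has finite fibers, because $\Stab_N(s)$ is finite. Hence
\begin{equation}\label{eq:dims}
\dim Y_s\le2d,\qquad \dim(Y_s\smallsetminus Y^\pr_s)\le2d-2.
\end{equation}

Since $\dim Y-\dim S=2d$, the map $\sigma$ is flat, and its fibers are Cohen--Macaulay of pure dimension $2d$. For any $R$ and $s\in S(R)$, Lemma~\ref{lem:hartogs} now gives
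\[ \scrO(Y_s)=\scrO(Y_s^\pr)=\scrO(G_R/J_s)=R[G]^{J_s}.\qedhere \]
\end{proof}

\begin{remark}\label{rmk:regular}
Let $y\in Y_s(k)$ and $x=\varpi(y)$. The $G$-orbits of $x$ and $y$ have the same dimension. If $x\in V^\pr$, the orbit of $y$ is $Y_s^\pr$, of dimension $2d$. Otherwise it has dimension at most $2d-2$, by \eqref{eq:dims}. So $x\in V^\pr$ if and only if its stabilizer has dimension $\dim T$.
\end{remark}

\subsection{Framed pseudoregular modules}

A pseudoregular module over a ring $R$ is \defi{framed} if $\scrL$ and $P$ are trivialized and its cameral algebra is framed. It is then a point $s\in S(R)$ together with maps $\theta_E\colon E_R^{J_s}\to E_R$ as in Definition~\ref{def:psreg}.

For $v\in E_R$, let $o_v\in E\otimes R[\Gad]$ be the orbit map $g\mapsto gv$. If $v$ is $J_s$-invariant, then $o_v$ has coefficients in $R[\Gad]^{J_s}=R[G]^{J_s}$. By Proposition~\ref{prop:Y}(b), it can therefore be evaluated at any point $y\in Y_s(R)$.

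\begin{prop}\label{prop:framed}
The formula $\theta_E(v)=o_v(y)$ defines a bijection between $Y(R)$ and the set of framed pseudoregular modules over $R$. The norm of the module attached to $y$ is $\varpi(y)$.
\end{prop}

\begin{proof}
A point of $Y_s(R)$ is an $R$-algebra map $y\colon R[\Gad]^{J_s}\to R$. The maps it defines are clearly natural, multiplicative, and unital.

Conversely, let $\theta$ be given. Under right translation, $\Z[\Gad]$ is a directed union of representations of finite rank, and invariants commute with directed colimits. So we obtain a map $\theta\colon R[\Gad]^{J_s}\to R[\Gad]$. It is an algebra map, since the unit and multiplication of $\Z[\Gad]$ are equivariant. Put $y(\phi)=(\theta\phi)(1)$.

The map $v\mapsto o_v$ is an equivariant map from $E$ to a sum of copies of $\Z[\Gad]$. By naturality, $o_{\theta v}=(1\otimes\theta)o_v$. Evaluating at $1$ gives $\theta v=o_v(y)$. So every $\theta$ comes from a point. That point is unique, because for $\phi\in R[\Gad]^{J_s}$ the value at $1$ of the function $o_\phi(y)$ is $y(\phi)$. Finally, $o_s$ is the function that defines $\varpi$.
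\end{proof}

If $F\colon E\to E'$ is an equivariant polynomial map, then $o_{F(v)}=F(o_v)$. Hence
\begin{equation}\label{eq:covariant}
\theta_{E'}(F(v))=F(\theta_E(v)).
\end{equation}

Proposition~\ref{prop:Y}(b) also provides pullbacks. For any ring map $R\to R'$, we have $R'[G]^{J_s}=R[G]^{J_s}\otimes_RR'$. So there is exactly one pseudoregular structure $\theta'$ over $R'$ with $\theta'(v\otimes1)=\theta(v)\otimes1$ for all invariant $v$, namely the one given by the image of $y$ in $Y(R')$.

\section{Norms}\label{sec:norms}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Invariants commute with flat base change, so pseudoregular modules satisfy fppf descent. Each is locally framed, by Proposition~\ref{prop:cam}. A change of frame is an element $(g,(b,t))$ of $G\times H$, and it replaces $(s,\theta)$ by $(t\,bs,\,g\theta b^{-1})$. Under Proposition~\ref{prop:framed}, this is the given action on $Y$. Thus
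\[ \PsReg_V\simeq[Y/(G\times H)]. \]
The norm is induced by $\varpi\colon Y\to V$ and the surjection $G\times H\to G\times\Gm$. By Proposition~\ref{prop:Y}(a), $\varpi$ is a torsor under the kernel $N$ of this surjection. So the norm is an equivalence. The claim about invariant polynomials is \eqref{eq:covariant} with $E'=\Z$.

Let $\scrA$ be the cameral algebra of the universal element of $V$. Since $[\Spec\scrU/N]=V_0$, we have $\Spec\scrA=V\times_{[S/N]}V_0$. So \eqref{eq:square} gives a morphism $\widetilde V\to\Spec\scrA$ over $V\times V_0$. After pullback along $G\times S\to V^\pr$, both sides become $G\times N\times V_0$. The morphism is then the identity, because it is so over $\Q$ by \eqref{eq:charzero}. Hence $\scrA\to\pi_*\scrO_{\widetilde V}$ is an isomorphism on $V^\pr$. The source is locally free and the target is torsion-free, so by Lemma~\ref{lem:codim} it is an isomorphism on $V$.
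\end{proof}

\subsection{Comparison to Voight and Wu}\label{sec:compare}

Let $G=\GL_n$ with $n\ge2$, and let $V=\M_n(\Z)/\Z$. Lift $s\in S(R)$ to the matrix $\tilde s$ whose upper left entry is $0$. Its entries just below the diagonal are $1$, and those further below are $0$. So $R^n$ is free of rank one over $A_s=R[\tilde s]$. This algebra is its own commutant. The closed subgroup $A_s^\times$ is flat over $S$ and agrees with $J$ over $\Q$, so $J_s=A_s^\times$.

Voight and Wu call an $A_s$-module structure on $R^n$ pseudoregular if each element of $A_s$ has the same characteristic polynomial on it as on $A_s$. It is enough to check this for the generator $\tilde s$.

\begin{prop}\label{prop:gln}
Restricting $\theta_{\M_n}$ to $A_s$ gives a bijection between framed pseudoregular modules over $s$ and $A_s$-module structures on $R^n$ that are pseudoregular in the sense of Voight and Wu.
\end{prop}

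\begin{proof}
The latter are represented by the scheme $Y'$ of pairs $(s,\gamma)\in S\times\M_n$ such that $\gamma$ and $\tilde s$ have the same characteristic polynomial. By \eqref{eq:covariant}, restriction defines a morphism $Y\to Y'$, and it is induced by $(g,s)\mapsto(s,g\tilde sg^{-1})$. It identifies $Y^\pr$ with the open set where $\gamma$ is cyclic.

Given the other entries of $\tilde s$, its characteristic polynomial and its last column determine each other by a triangular change of variables. So $Y'$ is the product of $\M_n$ and an affine space. Noncyclic matrices have codimension at least $2$ in $\M_n$. Hence $\scrO(Y')=\scrO(Y^\pr)=\scrO(Y)$.
\end{proof}

Now let $n=2$. The scheme $\pi^{-1}(s)$ parametrizes the rank one quotients of the regular $A_s$-module, so it is $\Spec A_s$. Thus $A_s$ is the quadratic algebra of Example~\ref{exm:quadratic}. The map $\gamma\mapsto(x\mapsto\gamma x\wedge x)$ identifies $V$ with the lattice of binary quadratic forms, and it identifies our norm with that of \cite[\S4.1]{VW}. So in this case Theorem~\ref{thm:main} is their equivalence, and the inverse of the norm is their Clifford functor.

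\subsection{Gradings}\label{sec:graded}

Embed $\mu=\mu_m$ in $H$ by $t\mapsto(\check\rho(t),t)$. It acts on $S$, and on $N$ and $H$ by conjugation.

\begin{lem}\label{lem:fixed}
Let $F\to X$ be an $N$-torsor with a compatible action of $\mu$ that is trivial on $X$. Then $F^\mu\to X$ is an $N^\mu$-torsor.
\end{lem}

\begin{proof}
It suffices to find a fixed section when $X=\Spec R$. Filter $N$ by height. The quotients are vector groups on which $\mu$ acts linearly, so by induction we may replace $N$ by such a group $E$. An equivariant $E$-torsor is an extension $0\to E_R\to E'\to R\to0$ of $\Z/m\Z$-graded modules. A lift of $1$ of degree $0$ is a fixed section.
\end{proof}

A \defi{graded cameral algebra} is a cameral algebra with an $\scrO_X$-algebra grading by $\Z/m\Z$ in which $h$ has degree $1$ and each $\partial_\alpha$ has degree $-1$. For $s\in S^\mu$, the algebra $\scrU_s$ is graded. Conversely, if $A$ is graded and $\scrL$ is trivialized, then $\mu$ acts on $\Fr(A)$ through its actions on $\scrU$ and $A$. The fixed points are the frames $(s,\iota)$ with $s\in S^\mu$ and $\iota$ graded. By Lemma~\ref{lem:fixed}, graded cameral algebras therefore form the stack $[S^\mu/H^\mu]$.

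It follows that for graded $\scrA$, the bundles $E(P_\scrA)$ and their $J_\scrA$-invariants are graded through $\check\rho$. For a $G^\kappa$-torsor $P$, the bundles $E(P)$ are graded through $\kappa$. A \defi{$\kappa$-graded pseudoregular module} over $\scrA$ is a $G^\kappa$-torsor $P$ with maps $\theta_E$ as in Definition~\ref{def:psreg} that preserve degrees.

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Let $t\in\mu$ act on $Y$ by $(\kappa(t),(\check\rho(t),t))\in\Gad\times H$. It sends $\theta$ to $\kappa(t)\theta\check\rho(t)^{-1}$. So by Proposition~\ref{prop:framed}, framed graded objects are represented by $Y^\mu$, and all graded objects form the stack $[Y^\mu/(G^\kappa\times H^\mu)]$.

The action on $Y$ covers the action $x\mapsto t\kappa(t)x$ on $V$, whose fixed scheme is $V^\kappa$. By Proposition~\ref{prop:Y}(a) and Lemma~\ref{lem:fixed}, the map $Y^\mu\to V^\kappa$ is an $N^\mu$-torsor. Since $H^\mu/N^\mu=\Gm$, the theorem follows.
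\end{proof}

\section{Composition law}\label{sec:comp}

\subsection{Twisting and gluing}

\begin{lem}\label{lem:band}
For every $\scrA$-oriented $V$-form $\xi$ there is a homomorphism $J_\scrA\to\underline{\Aut}(\xi)$, compatible with isomorphisms and base change. It is an isomorphism if $\xi$ is primitive. Any two primitive $\scrA$-oriented forms are locally isomorphic.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:main}, the $\scrA$-oriented forms make up the stack $[Y_s/G]$ wherever $\scrA$ has a frame $s$. Define $J\times_SY^\pr\to G$ by $(j,gJ_s)\mapsto gjg^{-1}$. This is well defined because $J$ is commutative. As $J$ is flat over $S$, the schemes $J\times_SY^\pr$ and $J\times_SY$ have the same functions. So the map extends to $J\times_SY$. By density, the extension is a homomorphism in $j$, takes values in the stabilizer of the point of $Y$, and is equivariant for $G\times H$. This gives the first claim. The others hold because $Y_s^\pr=G/J_s$.
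\end{proof}

We may therefore twist an oriented form $\xi$ by a $J_\scrA$-torsor $\scrT$. The result is an oriented form $\scrT\wedge\xi$ that is locally isomorphic to $\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
The lift of $P_\scrA$ makes $s_\scrA$ into a primitive oriented form $\xi_0$. By Lemma~\ref{lem:band}, the functors $\xi\mapsto\underline{\Isom}(\xi_0,\xi)$ and $\scrT\mapsto\scrT\wedge\xi_0$ are quasi-inverse. This is (a).

For an oriented form $\xi_i$, let $X_i$ be the open set where it is primitive, and write $\xi_i=\scrT_i\wedge\xi_0$ there. If $\xi_1$ and $\xi_2$ are coprimitive, then $X=X_1\cup X_2$. Define $\xi_1*\xi_2$ by gluing $\scrT_1\wedge\xi_2$ on $X_1$ to $\scrT_2\wedge\xi_1$ on $X_2$, using the symmetry $\scrT_1\wedge\scrT_2\cong\scrT_2\wedge\scrT_1$ on the overlap. This law is commutative, commutes with base change, and has identity $\xi_0$.

The form $\xi_1*\xi_2$ is primitive exactly on $X_1\cap X_2$. So either bracketing of a triple product is defined precisely when the three forms are pairwise coprimitive. In that case the sets $X_i\cap X_j$ cover $X$. Both bracketings are obtained by gluing the forms $\scrT_i\wedge\scrT_j\wedge\xi_l$, for $\{i,j,l\}=\{1,2,3\}$, along $X_1\cap X_2\cap X_3$ by permuting the factors. So they agree.
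\end{proof}

\begin{remark}
For binary forms, twisting is the tensor product with an invertible module. Voight and Wu call a pair coprimitive if $\langle a,b,c,a',b',c',r\rangle=R$, where $a'c'=ac+br+r^2$. This relation puts $r^2$ in the ideal generated by the other six elements. So their notion agrees with ours, and Theorem~\ref{thm:comp} extends \cite[Theorem 1.4.1]{VW}.
\end{remark}

\section{Applications}\label{sec:app}

Let $G=\Sp_{2n}$ preserve the pairing on $\Z^{2n}$ for which, with basis vectors numbered from $0$, the $(i,j)$ entry is $(-1)^j$ if $i+j=2n-1$ and is $0$ otherwise. Let $B$ be upper triangular, and let $V$ be the lattice of quadratic forms. The map $Q\mapsto\tau_Q$ identifies $V_\Q$ with $\Lie G_\Q$, and the coefficients of $\disc Q$ are coordinates on $\frakc$. The monomial $x_ix_j$ has height $i+j-(2n-1)$. With suitable signs in the Chevalley basis,
\[ f=\sum_{\substack{i\le j\\ i+j=2n-2}}(-1)^jx_ix_j. \]

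\subsection{The rings of a Pfaffian datum}\label{sec:rings}

Let $S'$ be the affine space of Pfaffian data, and let $N'$ be the additive group of polynomials $q$, acting by \eqref{eq:action}. We work over $R=\Z[S']$ and obtain the general case by base change.

In $R[1/2][z]/(D)$, put $y=p/2$. For $0\le i<n$, put $b_i=z^i$ and $b_{n+i}=z^iy$. Let $A$ be the $R$-span of $b_0,\dots,b_{2n-1}$. Division by $p$ shows that $A$ contains every polynomial over $R$ of degree less than $2n$. The relations
\[ \bar py=2r,\qquad \bar y=p^\ev-y,\qquad y\bar y=r \]
then show that $A$ is stable under $z$, and that it is a ring with involution. For $\phi,\psi\in R[z]$, we set
\[ \Nm(\phi+\psi y)=(\phi+\psi y)(\bar\phi+\bar\psi\bar y)=\phi\bar\phi+(\bar\phi\psi p)^\ev+\psi\bar\psi r\in A^+. \]
An isomorphism $q$ replaces $y$ by $y+q$. So it preserves $A$, $A^+$, and $\Nm$, and it changes the basis $(b_i)$ by a unitriangular matrix.

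Let $\omega_A(a,a')$ be the $b_{2n-1}$-coordinate of $a\bar a'$, which is twice its coefficient of $z^{2n-1}$. This pairing is alternating. Let $Q_A(a)$ be the coefficient of $z^{2n-2}$ in $\Nm a$. Its polar form is $\omega_A(za,a')$.

The polynomial $b_i$ has degree $i$. Comparing leading terms, $\omega_A(b_i,b_j)$ is $0$ for $i+j<2n-1$ and $(-1)^j$ for $i+j=2n-1$. Likewise, in this basis $Q_A$ is $f$ plus monomials $x_ix_j$ with $i+j\ge2n-1$. So $\omega_A$ is symplectic, $\tau_{Q_A}=z$, and $\disc Q_A=D$.

By the symplectic Gram--Schmidt process, some unitriangular change of $(b_i)$ is a standard symplectic basis. Such bases form an $N$-torsor, and in each of them $Q_A$ lies in $S$. We obtain a morphism
\begin{equation}\label{eq:pfaff}
[S'/N']\to[S/N]
\end{equation}
under which the principal form is $(A,\omega_A,Q_A)$.

\begin{prop}\label{prop:pfaff}
The morphism \eqref{eq:pfaff} is an equivalence.
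\end{prop}

\begin{proof}
Over $\Q$, the discriminant identifies both stacks with $\frakc$. We first check that $[S'/N']$ has finite diagonal. The map $N'\times S'\to S'\times S'$ is homogeneous for positive weights. By the graded Nakayama lemma, it suffices to show that $(z^n,0)$ has no nonzero automorphism $q$ over a field. Such a $q$ satisfies $(z^n\bar q)^\ev+q\bar q=0$. If $q$ vanished to order $i<n$ at $z=0$, the second term would have order $2i$ and the first would have order at least $n+i$. So $q=0$.

Next we construct a morphism $V\to S'$ that preserves discriminants. Let $Q$ be the universal form and put $\tau=\tau_Q$. Modulo $2$, the pairing $\omega((z-\tau)x,x')$ is alternating. Lift its Pfaffian to a monic polynomial $p$ of degree $n$ over $\Z[V]$. The Pfaffian adjugate identity shows that $z-\tau$ divides the scalar matrix $p$ modulo $2$. So $p(\tau)\equiv\bar p(\tau)\equiv0\pmod2$.

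The polynomial $F=p\bar p-\disc Q$ is even, of degree less than $2n$. By Cayley--Hamilton, $F(\tau)\equiv0\pmod4$. The matrices $1,\tau^2,\dots,\tau^{2n-2}$ are linearly independent over $\F_2[V]$, as one sees by specializing to $\sum_{i<n}h_ix_ix_{2n-1-i}$. Using this twice gives $F\equiv0\pmod4$. So $(p,F/4)$ is a Pfaffian datum with discriminant $\disc Q$.

Restrict this morphism to $S$. By Lemma~\ref{lem:rigid}, the two pullbacks of $S\to[S'/N']$ to $N\times S$ are uniquely isomorphic, so it descends to $[S/N]\to[S'/N']$. Both composites with \eqref{eq:pfaff} are the identity over $\Q$. By the same lemma, they are isomorphic to the identity.
\end{proof}

\subsection{Class groups}

Write $\underline A^\times$ and $(\underline A^+)^\times$ for the group schemes of units, which are smooth over $S'$.

\begin{prop}\label{prop:normone}
There is an exact sequence of fppf sheaves on $S'$
\[ 1\to J\to\underline A^\times\xrightarrow{\Nm}(\underline A^+)^\times\to1. \]
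\end{prop}

\begin{proof}
We check that $\Nm$ is surjective on points over $k$. If $2\ne0$ in $k$, then every unit of $A^+$ is a square, and hence a norm. If $2=0$, then $\Nm(\sum_{i<n}t_iz^i)=\sum_{i<n}t_i^2z^{2i}$, so every element of $A^+$ is a norm. An element with invertible norm is invertible.

A surjective homomorphism of smooth groups over a field is faithfully flat. So $\Nm$ is faithfully flat, and its kernel is flat over $S'$. Over $\Q$, this kernel is the group of automorphisms of $A$ that commute with $z$ and preserve $\omega_A$. That group is the stabilizer of $Q_A$. So the kernel and $J$ are $\Z$-flat closed subschemes of $\GL(A)$ that agree over $\Q$, and they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Part (a) follows from Propositions~\ref{prop:cam} and~\ref{prop:pfaff} and the last claim of Theorem~\ref{thm:main}. Torsors under $\underline A^\times$ are invertible $A$-modules $I$, and $\Nm I$ denotes the pushout along $\Nm$. By Proposition~\ref{prop:normone}, a $J$-torsor is such a module with a trivialization of $\Nm I$. Part (b) now follows from Theorem~\ref{thm:comp}(a), and \eqref{eq:exact} is the cohomology sequence.
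\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Z}]
Every symplectic $\Z$-module is standard. A form has a Pfaffian datum, and a Pfaffian datum has a principal form, which gives the first claim. By Lemma~\ref{lem:rigid} applied to $\Spec\Z$, each form of discriminant $D$ has exactly one orientation by a given datum of discriminant $D$. Now apply Theorem~\ref{thm:sp}(b).
\end{proof}

\begin{example}
Let $D=z^4+5z^2+5$, with $p=z^2+z+1$ and $r=-z^2-1$. We may take $z=\zeta_5-\zeta_5^{-1}$. The order $\Z[z]$ has discriminant $2000$ and index $4$ in $A$. So $A=\Z[\zeta_5]$ and $A^+=\Z[(1+\sqrt5)/2]$. Here $\Pic A$ is trivial, and $\Nm A^\times$ is the group of squares in $(A^+)^\times$. Hence the $\Sp_4(\Z)$-classes of primitive quaternary forms of discriminant $D$ form the group $(\Z/2\Z)^2$.
\end{example}

\begin{remark}\label{rmk:notenough}
Through $\theta_{\End M}$, every oriented form makes $M$ into an $A$-module. For $n\ge2$, this module and $\omega$ do not determine the form. The integral forms $x_0^2$ and $0$ both have datum $(z^n,0)$. For both, $\tau_Q$ is divisible by $2$ and $y=\tau_Q^n/2$ is zero. So they give the same module over $\F_2$. This is why Definition~\ref{def:psreg} uses all representations.
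\end{remark}

\appendix

\section{Related work}\label{sec:related}

In 1933, Latimer and MacDuffee \cite{LM} matched classes of integral matrices with ideal classes of monogenic orders. Proposition~\ref{prop:gln} reduces the case of $\GL_n$ to a form of their correspondence.

In 1982, Kneser \cite{Kneser} composed primitive binary forms over any ring by means of Clifford algebras. In 2011, Wood \cite{Wood} treated all binary forms over any scheme. Her construction of the quadratic algebra from the zero scheme of the form is the rank one case of $\pi_*\scrO_{\widetilde V}$. Voight and Wu \cite{VW} and Mondal and Venkata Balaji \cite{MV} recast the correspondence in terms of the Clifford functor.

For complex Lie algebras, Kostant \cite{Kos63,Kos78} described the slice $S$ and the functions on regular orbits. Donagi and Gaitsgory \cite{DG} described regular Higgs bundles by cameral covers. Ng\^o \cite{Ngo} showed that the regular locus is a gerbe under the regular centralizer, away from small primes. Bezrukavnikov and Finkelberg \cite{BF} recover free equivariant sheaves on the Lie algebra from their restrictions to the slice; Definition~\ref{def:psreg} is in the same spirit.

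Yun and Zhu \cite{YZ} studied integral centralizers of the elements $f+h$ in a Borel subgroup. Riche \cite{Riche} extended Kostant's results to integral coefficients after inverting the primes that are not very good. Bouthier and \v{C}esnavi\v{c}ius \cite{BC} weakened this hypothesis to, roughly, avoiding the torsion primes of the root datum.

Descent by divided differences is studied by Lonergan \cite{Lon}, and Gannon and Ginzburg \cite{GG} use these operators to describe functions on the universal centralizer. A stack appears in place of the Chevalley base, for sheets, in work of Fr\"uh \cite{Fruh}.

On the arithmetic side, Bhargava \cite{Bha} found composition laws on several graded pieces of Lie algebras. Bhargava and Gross \cite{BG} describe integral orbits of odd orthogonal groups by ideals with a norm condition. Artin, Rodriguez-Villegas, and Tate \cite{ART} attach an integral Weierstrass equation to every plane cubic. Such equations are defined up to a unipotent change of variables, as the points of $[S/N]$ are. We have not compared Theorem~\ref{thm:graded} with these explicit constructions.

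\end{document}
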